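# Three growth operations suffice to construct all fullerenes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchstaber and Erokhovets constructed all fullerenes by seven growth operations, allowing one heptagonal face at intermediate steps. Their later work gives six operations starting from $C_{20}$, and five starting from $C_{20}$ and $C_{24}$. We prove that three operations construct all fullerenes from finitely many initial ones, and that two never do. We also prove that if $C_{20}$ is the only initial fullerene, the minimum is exactly six. Finally, we show that the Endo–Kroto operation can be dropped from the known set of four truncations, apart from two explicit families of nanotubes and fullerenes with at most 144 atoms. No computer is used.

## 1. Introduction

A *fullerene* is a simple 3-polytope whose faces are pentagons and hexagons. We call its vertices *atoms*. A *patch* is a disc on a simple 3-polytope bounded by a simple edge-cycle. A *growth operation* replaces one fixed patch by another fixed patch with the same boundary and more faces. Mirror images are allowed, and each pair of patches counts as one operation. The fullerenes from which a construction may start are its *seeds*.

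Call a simple polytope *admissible* if its faces are pentagons and hexagons, apart from at most one face that is a quadrangle or a heptagon. Let $\mathcal P$ consist of the fullerenes and the admissible polytopes that have a heptagon adjacent to a pentagon.

For $n\in\{5,6\}$ and $k\ge0$, the *barrel tube* $N_{n,k}$ consists of an $n$-gon, a ring of $n$ pentagons, $k$ rings of $n$ hexagons, a ring of $n$ pentagons, and an $n$-gon. Thus $N_{5,0}=C_{20}$ and $N_{6,0}=C_{24}$.

A *$(2,k;m_1,m_2)$-truncation* cuts off two adjacent edges of a $k$-gon, where the faces met at the two ends are an $m_1$-gon and an $m_2$-gon. Put
$$\mathsf C=(2,6;5,6),\qquad \mathsf M=(2,7;5,6),\qquad \mathsf D=(2,7;5,5).$$
These truncations respectively create, move and destroy a heptagon. The $(2,6;5,5)$-truncation is the Endo–Kroto operation.

### Known results

* No finite set of growth operations constructs all fullerenes from finitely many seeds while staying among fullerenes (Brinkmann, Graver and Justus [4]). An infinite set does (Hasheminezhad, Fleischner and McKay [5]).
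* Seven growth operations construct all fullerenes from $C_{20}$ within $\mathcal P$ (Buchstaber and Erokhovets [1]).
* Every fullerene other than the $N_{5,k}$ is constructed from $C_{24}$ within $\mathcal P$ by $\mathsf C,\mathsf M,\mathsf D$ and the Endo–Kroto operation (Buchstaber and Erokhovets [2]). Erokhovets [3] extended this, with additional operations, to polytopes with a heptagon.

The result of [2] is the strongest I know. Adding the operation $N_{5,k}\to N_{5,k+1}$ of [1] gives all fullerenes with **five** operations and two seeds. Adding an operation $C_{20}\to C_{24}$ (replace the complement of a pentagon) gives **six** operations and one seed.

### New results

In §2.3 we define a growth operation $\mathsf E$, which replaces a patch of seven faces by a patch of eight.

**Theorem 1.** *Every fullerene with at least $10^5$ atoms is obtained from a smaller fullerene by applying $\mathsf C$ once, then $\mathsf M$ some number of times, then $\mathsf E$ once. Hence the three operations $\mathsf C,\mathsf M,\mathsf E$ construct all fullerenes from finitely many seeds, within $\mathcal P$.*

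A *cluster* is a maximal connected set of pentagons.

**Theorem 2.** *Every fullerene that is not a barrel tube and has no cluster of seven or more pentagons is obtained from a smaller fullerene by applying $\mathsf C$ once, then $\mathsf M$ some number of times, then $\mathsf D$ once. Moreover, within $\mathcal P$:*

1. *the three truncations $\mathsf C,\mathsf M,\mathsf D$ construct all fullerenes from the barrel tubes and the fullerenes with at most 144 atoms;*
2. *the four operations $\mathsf C,\mathsf M,\mathsf D,\mathsf E$ construct all fullerenes from those with at most 144 atoms.*

**Theorem 3.** *Suppose a set of growth operations constructs all fullerenes from finitely many seeds through admissible polytopes.*

1. *The set has at least three operations.*
2. *If $C_{20}$ is the only seed, it has at least six.*

So the minimum number of operations is exactly **three** for finitely many seeds and exactly **six** for the single seed $C_{20}$. In particular, additional seeds are unavoidable in Theorem 1. I have not optimized the constants $10^5$ and $144$.

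The idea of moving a pentagon–heptagon pair by truncations comes from [1], and that of removing a strip between two pentagons from [5]. Flat cone metrics are used as by Thurston [7]. The main new ingredients are the operation $\mathsf E$ and Lemma 4, which shows that a pair with enough room to move can be steered until it disappears.

## 2. Preliminaries

Until §7 we work with the dual simplicial triangulations of the sphere, and we call the dual of a fullerene a fullerene too. By Steinitz's theorem, every simplicial triangulation of the sphere is dual to a simple polytope. Atoms become triangles. A $k$-gon becomes a *$k$-vertex*, that is, a vertex of degree $k$. The *apexes* of an edge are the third vertices of its two triangles.

We use the following published facts.

* **(F1)** If all degrees are 5 or 6, apart from at most one 7, then every 3-cycle bounds a triangle and every 4-cycle has a chord [1, Theorems 3 and 4]. In particular, contracting any edge gives a simplicial triangulation.
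* **(F2)** In a fullerene, an induced 5-cycle is the link of a 5-vertex, unless the fullerene is some $N_{5,k}$ and the cycle consists of 6-vertices [1, Theorem 7].
* **(F3)** A fullerene in which some pentagon is surrounded by pentagons is some $N_{5,k}$ [1, Proposition 1].
* **(F4)** Two patches with the same boundary, each consisting of hexagons and at most one pentagon, have the same number of faces [4].

The two *angles* of a walk at an inner vertex are the numbers of triangles on its two sides there. The walk is *taut* if all these angles are at least 2.

**Lemma 1.** *In a fullerene, the ends of a taut walk of length 2, 3 or 4 are distinct. For length 2 or 3 they are also non-adjacent.*

*Proof.* Let the walk be $x_0x_1\dots$. The vertices $x_0,x_2$ are distinct and are not consecutive neighbours of $x_1$, so they are non-adjacent by (F1). Hence $x_3\ne x_0$. An edge $x_0x_3$ would give a chordless 4-cycle. So $x_0,x_3$ are non-adjacent, and $x_4\neq x_0$. ∎

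### 2.1. States and moves

The inverses of the three truncations are the following edge contractions.

| Inverse | Degrees of the ends | Degrees of the apexes | Degree of the merged vertex |
|---|---|---|---|
| $\mathsf D^{-1}$ | 5, 6 | $6,6\to5,5$ | 7 |
| $\mathsf M^{-1}$ | 5, 6 | $7,6\to6,5$ | 7 |
| $\mathsf C^{-1}$ | 5, 5 | $7,6\to6,5$ | 6 |

A *state* $S$ is a triangulation with one 7-vertex $h$, all other degrees 5 or 6, and a *marked* 5-vertex $u$ adjacent to $h$. Write the neighbours of $u$ counterclockwise as
$$h,\ y_+,\ z_+,\ z_-,\ y_-.$$
If $z_\pm$ has degree 6, the *move* $\pm$ is possible: contract $uy_\pm$. There are two outcomes.

* If $y_\pm$ has degree 5, the move is $\mathsf C^{-1}$ and gives a fullerene. We call it *final*.
* Otherwise the move is $\mathsf M^{-1}$ and gives a state $S_\pm$ with marked vertex $z_\pm$.

Every move removes a vertex, so every sequence of moves is finite. A state is *dead* if no sequence of moves from it contains a final move.

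A fullerene is *$\mathsf D$-reducible* if some application of $\mathsf D^{-1}$, with one apex marked, gives a state that is not dead.

### 2.2. Charts

Put $\omega=e^{i\pi/3}$ and write $(x,y)$ for $x+y\omega$, so that $\omega\cdot(x,y)=(-y,x+y)$. The integer points form the triangular lattice. Its ball of radius $r$ is the hexagon
$$H_r=\{\max(|x|,|y|,|x+y|)\le r\}.$$

Make all triangles of a fullerene $T$ equilateral with unit sides. Then $T$ is flat away from its 5-vertices. A *chart* is a continuous map $f:\Omega\to T$, with $\Omega\subset\mathbb C$ closed, convex and two-dimensional, which is a local isometry on the interior and carries the lattice triangulation to that of $T$. Interior lattice points go to 6-vertices. When using a chart, we orient $T$ by it.

Suppose a vertex $o$ is at graph distance $R\geq1$ from the set of 5-vertices. Developing ring by ring gives a chart on $H_R$ with $f(0)=o$, in which some boundary lattice point goes to a 5-vertex. Charts need not be injective.

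**Lemma 2.** *Suppose $f(\xi)=f(\xi')$, where $\xi\ne\xi'$ and at least one of the two points is interior. Then there is a lattice symmetry $g(z)=\zeta(z-\xi)+\xi'$, with $\zeta^6=1$, such that $f\circ g=f$ on $\Omega\cap g^{-1}\Omega$. It fixes no interior point. Neither $g$ nor $g^{-1}$ sends a preimage of a 5-vertex to an interior point.*

*Proof.* Say $\xi'$ is interior. Composing $f$ near $\xi$ with the local inverse of $f$ at $\xi'$ gives an orientation-preserving lattice symmetry $g$. The local isometries $f\circ g$ and $f$ agree on an open set, hence on the convex set $\Omega\cap g^{-1}\Omega$. The last two assertions hold because $f$ is a local isometry at interior points. ∎

### 2.3. The operation $\mathsf E$

Put $a_i=(i,0)$ for $0\le i\le3$, $b_i=(i,-1)$ for $1\le i\le3$, and $u=(2,1)$. Call this set of eight points $Z_0$.

The larger patch of $\mathsf E$ is dual to the six lattice triangles
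$$a_0b_1a_1,\quad b_1a_1b_2,\quad a_1b_2a_2,\quad b_2a_2b_3,\quad a_2b_3a_3,\quad a_2a_3u.$$
Here $a_0$ has degree 5 and the other seven vertices have degree 6.

The inverse $\mathsf E^{-1}$ contracts $a_2a_3$ to a vertex $h$, replaces the edge $hb_2$ by $a_1b_3$, and replaces $a_1b_1$ by $a_0b_2$.

```
                 u                          u
                / \                         |
 a0----a1----a2-----a3         a0----a1-----h
   \  /  \  /  \   /          /  \  /  \   /
    b1----b2----b3          b1----b2----b3

     larger patch              smaller patch
```

Afterwards $h$ has degree 7, the vertices $b_1,u$ have degree 5, and $a_0,a_1,b_2,b_3$ have degree 6. Going around either patch, the numbers of outgoing edges are $3,3,2,3,3,4,1,2$. So the two patches have the same boundary, and $\mathsf E$ is a growth operation.

Suppose a chart sends the points of $Z_0$ to vertices of the stated degrees. Any two non-adjacent points of $Z_0$ are joined within $Z_0$ by a shortest lattice path of length 2 or 3, and its image is taut. By Lemma 1, the eight images are distinct and have no further adjacencies. So they form the larger patch, and $\mathsf E^{-1}$ gives a state with marked vertex $u$. If this state is not dead, we call the fullerene *$\mathsf E$-reducible*.

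In this state, $h$ is the result of merging the two lower neighbours $u-\omega$ and $u-\omega^2$ of the marked vertex. Whenever that is so, the moves read as follows in lattice coordinates:
$$+:\ \text{merge } u \text{ with } u+1,\ \text{mark } u+\omega;\qquad -:\ \text{merge } u \text{ with } u-1,\ \text{mark } u+\omega^2. \tag{1}$$
After either move, the 7-vertex is again the merged pair of lower neighbours of the marked vertex. So (1) can be repeated as long as the two new vertices it uses are 6-vertices not used before.

### 2.4. Layers

The next lemma is a standard kind of layer count. For the classification of large clusters, see [6].

**Lemma 3.** *Let $T$ be a fullerene.*

1. *If a connected set $V$ of at most seven vertices contains six 5-vertices, then for each $k\ge0$ at most 24 triangles have their nearest vertex at distance $k$ from $V$.*
2. *If $T$ has a cluster of at least seven 5-vertices, then $T$ has at most 144 triangles.*

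*Proof.* Let $X$ be a connected proper subcomplex with $v$ vertices, $e$ edges and $t$ triangles. Suppose it contains at least $6+\epsilon$ five-vertices, where $\epsilon\in\{0,1\}$. Put $\beta=\beta(X)=2e-3t$. This counts the incidences between edges of $X$ and triangles not in $X$. Let $X'$ be the union of all triangles meeting $X$.

We claim that $\beta(X')\le\beta-\epsilon$, and that $X'$ has at most $2\beta-\epsilon$ more triangles than $X$.

Adding to $X$ a triangle that has at least two edges in $X$ lowers $\beta$ and leaves $X'$ unchanged. The claim is clear if that triangle is the only one missing from $X$. So by induction we may assume that there is no such triangle.

Since $v-e+t\le1$, the triangles outside $X$ have at most
$$6v-6-\epsilon-3t\le3\beta-\epsilon$$
corners at vertices of $X$. The $\beta$ triangles that have an edge in $X$ use at least $2\beta$ of these corners. Hence at most $\beta-\epsilon$ other outside triangles meet $X$. Each boundary edge of $X'$ is the edge disjoint from $X$ in one of those triangles. This proves the claim.

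A tree on at most seven vertices has $\beta\le12$. Iterating the claim from such a tree gives (1) when $\epsilon=0$. When $\epsilon=1$ it gives the bound $23+21+\dots+1=144$. ∎

## 3. A state with room to move is not dead

In a state, call the unmarked 5-vertices *black* and all other vertices *white*.

**Lemma 4.** *Suppose that every connected set of black vertices of a state has at most five vertices, and that 17 consecutive moves $+$ are possible. Then the state is not dead.*

*Proof.* A *spoke* is an edge $bv$ with $b$ black and $v$ white. We attach integer labels to spokes. If $v'$ follows $v$ counterclockwise around $b$, define
$$\sigma(bv,\ell)=\begin{cases}(bv',\ell+1)&\text{if $v'$ is white},\\ (v'v,\ell-1)&\text{if $v'$ is black}.\end{cases}$$
Ignoring labels, $\sigma$ is a permutation of the spokes. Its cycles run around the boundaries of the black components.

A non-final move contracts an edge whose ends and apexes are all white. It therefore preserves the black vertices, the spokes (viewed as edge-ends at black vertices), and $\sigma$.

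**Step 1: the total change of label around each cycle of $\sigma$ is nonzero.**

Let a black component span a subcomplex $K$ with $k\le5$ vertices, $e$ edges and $t$ triangles. It has $5k-2e\le3k+2\le17$ spokes.

Suppose $K$ is not an induced 5-cycle. By (F1), it is then the clique complex of a connected chordal graph, so it is contractible. Its spokes therefore form a single cycle. Exactly $2e-3t$ steps of this cycle lower the label, so the total change is
$$(5k-2e)-2(2e-3t)=6(k-e+t)-k=6-k>0.$$

Suppose $K$ is an induced 5-cycle. Each of its vertices has one spoke on one side and two on the other. On a side with $s$ spokes the total change is $s-10$. If $s=10$, the five spokes on the other side lead to a single white vertex whose link is $K$. This vertex has degree 5, so it is $u$. That is impossible, since $u$ is adjacent to $h$.

**Step 2: ordering the obstructions.**

Write $\alpha\prec\alpha'$ if $\alpha'=\sigma^j\alpha$ for some $j\ge1$. This relation is transitive. For a dead state $S$, define recursively
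$$\lambda(S)=\begin{cases}(z_-u,1)&\text{if $z_-$ is black},\\ \lambda(S_-)&\text{otherwise},\end{cases}\qquad
\rho(S)=\begin{cases}(z_+u,0)&\text{if $z_+$ is black},\\ \rho(S_+)&\text{otherwise}.\end{cases}$$
These are the spokes that eventually block repeated moves $-$ and repeated moves $+$. We prove the following together, by induction on the number of vertices:

* (i) $\lambda(S)\prec\rho(S)$;
* (ii) if $z_+$ is white, then $\lambda(S)\prec\lambda(S_+)$;
* (iii) if $z_-$ is white, then $\rho(S_-)\prec\rho(S)$.

Let $m\neq u$ be the other apex of $z_+z_-$. By (F1), $m$ is not adjacent to $u$, so $m\ne h$. In $S_+$, the roles of $y_-,z_-$ are played by $z_-,m$. In $S_-$, the roles of $y_+,z_+$ are played by $z_+,m$. For (ii) there are three cases.

*The vertex $z_-$ is black.* Then $m$ is black, since otherwise $S_+$ would have a final move. Two steps of $\sigma$ give
$$\lambda(S)=(z_-u,1)\mapsto(z_-z_+,2)\mapsto(mz_+,1)=\lambda(S_+).$$

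*The vertex $z_-$ is white and $m$ is black.* By (i) for $S_-$,
$$\lambda(S)=\lambda(S_-)\prec\rho(S_-)=(mz_-,0)\mapsto(mz_+,1)=\lambda(S_+).$$

*Both $z_-$ and $m$ are white.* Then $S_{-+}=S_{+-}$. Indeed, both states arise by contracting $z_+z_-$, deleting $u$ (which now has degree 4), inserting the diagonal $y_+y_-$, and marking $m$. By (ii) for $S_-$,
$$\lambda(S)=\lambda(S_-)\prec\lambda(S_{-+})=\lambda(S_{+-})=\lambda(S_+).$$

This proves (ii). Statement (iii) is its mirror image: reflect, reverse $\sigma$, and replace each label $\ell$ by $1-\ell$.

For (i), if $z_+$ and $z_-$ are both black, then $\sigma\lambda(S)=\rho(S)$. If $z_+$ is white, then $\lambda(S)\prec\lambda(S_+)\prec\rho(S_+)=\rho(S)$. The remaining case is symmetric.

**Step 3: conclusion.**

If the given state $S$ were dead, (ii) would give a chain
$$\lambda(S)\prec\lambda(S_+)\prec\lambda(S_{++})\prec\cdots$$
of 18 labelled spokes. They all have label 1 and belong to one black component. That component has at most 17 spokes, so two terms of the chain coincide. This contradicts Step 1. ∎

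## 4. Tubes

**Lemma 5.** *Let $v=(-l,n)$ be a lattice vector with $n\ge5$ and $0\le l\le n/2$. Let $\Omega$ be a closed strip in the half-plane $nx+ly\ge0$, with $\mathbb Rv$ as one boundary line. Let $f:\Omega\to T$ be a $v$-periodic chart that is injective on the interior modulo $\mathbb Zv$, with $f(0)$ a 5-vertex. Suppose that either*

* *the width of $\Omega$ exceeds $|v|+2$, or*
* *$l=0$ and $\Omega\supseteq\{0\le x\le4\}$.*

*Then $T$ is $\mathsf E$-reducible.*

*Proof.* We send the marked vertex once around the tube. Put $m=n-l$, so that $3\le m\le|v|$. Define
$$u_k=(2,k),\quad y_k=(3,k)\qquad(1\le k\le m-2),$$
$$u_k=(2-i,k),\quad y_k=(1-i,k)\qquad(k=m-1+i,\ 0\le i\le l).$$

All these points, and those of $Z_0\setminus\{0\}$, satisfy $nx+ly>0$. For example, at the points $y_k$ of the second line the value is $m(1+l-i)$. They all have $x\le3$ and lie within distance $m+2$ of $0$ or of $v$. So they are interior points of $\Omega$.

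Apply $\mathsf E^{-1}$ at $Z_0$. The marked vertex is $u_1$. Now contract $u_ky_k$ for $k=1,\dots,n-2$, marking $u_{k+1}$ each time. The rows $0,1,\dots,n-1$ are distinct modulo $n$. Also $\mathsf E^{-1}$ affects only $u_1$ and the rows $0$ and $-1$. The last marked vertex is $u_{n-1}=b_2+v$, and $b_2$ still had degree 6 after $\mathsf E^{-1}$. So all these contractions are moves as in (1).

The neighbours of the marked vertex $b_2$ are now, in order, the 7-vertex, $b_3$, $a_1$, $a_0$ and $b_1$. Here $b_1$ has degree 5 and $a_0$ has degree 6. So contracting $b_2b_1$ is a final move. ∎

## 5. Proof of Theorem 1

Let $T$ have at least $10^5$ triangles, hence at least $50002$ vertices. We show that $T$ is $\mathsf E$-reducible. The theorem then follows by induction, since every state is dual to a polytope in $\mathcal P$.

Consider a vertex at distance $k\geq1$ from its nearest 5-vertex $p$. Its chart on $H_k$ shows that it is reached from $p$ by going $i$ steps straight ($1\le i\le k$), turning left by $60^\circ$, and going $k-i$ steps straight. So there are at most $5k$ such vertices for each $p$. Hence at most
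$$12\bigl(1+5(1+\dots+40)\bigr)=49212$$
vertices lie within distance 40 of a 5-vertex.

Thus there is a chart $f$ on $H=H_R$, for some $R\ge41$, which sends a boundary lattice point to a 5-vertex. The interior of $H$ contains the Euclidean disc of radius 35 about its centre.

### Case A: $f$ identifies two lattice points of $H_{10}$

Take $g$ from Lemma 2. If $\zeta\ne1$, its fixed point has modulus $|\xi'-\zeta\xi|/|1-\zeta|\le20$ and is interior, which is impossible. So $g$ is a translation by a lattice vector $v$ with $0<|v|\le20$.

Restrict $f$ to a central square of side 30 with a side parallel to $v$, and extend it periodically to a strip of width 30. A periodic chart can be continued across a boundary line whose image avoids the 5-vertices. This cannot go on forever, because $T$ has finite diameter. We obtain a $v$-periodic chart on a strip $\Omega$ of width at least 30, with a preimage of a 5-vertex on one boundary line $L$.

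Suppose two interior points of $\Omega$ have the same image, and let $g'$ be the symmetry from Lemma 2.

* It is not a half-turn, since their midpoint would be fixed.
* It is not any other rotation. Otherwise $g'L$ would cross $\Omega$ in a segment of length at least $30>|v|$, so $g'$ would send a preimage of a 5-vertex to the interior.
* It is not a translation transverse to $L$, since $g'L$ or $g'^{-1}L$ would lie in the interior.

So $g'$ is a translation along $L$ that preserves the chart. Replace $v$ by a generator of the group of such translations. The chart is now injective on the interior modulo $\mathbb Zv$.

After a lattice symmetry, possibly a reflection, we may assume that $0\in L$ goes to a 5-vertex, that $v=(-l,n)$ with $0\le l\le n/2$, and that $\Omega$ lies in $nx+ly\ge0$. The lattice length of $v$ is $n$. If $n\le4$, a shortest lattice path from a point in the middle of the strip to its translate by $v$ would give a loop or contradict Lemma 1. Thus $n\ge5$, and Lemma 5 applies.

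### Case B: $f$ is injective on the lattice points of $H_{10}$

The 600 triangles of $H_{10}$ then have distinct images. Their distances to any fixed set of vertices take at most 21 values, and $21\cdot24<600$. So Lemma 3(1) gives:

$(*)$ No connected set of at most seven vertices of $T$ contains six 5-vertices.

**Choosing the starting point.** Choose a boundary lattice point of $H$ that goes to a 5-vertex, and choose one that is not a corner if possible. Let $j\le R/2$ be its distance to the nearest corner. After a lattice symmetry, this point is $0$ and
$$H=\{0\le x\le2R,\ \ -j\le x+y\le2R-j,\ \ -R-j\le y\le R-j\}.$$
Since $R-j\geq 21$, the interior of $H$ contains
$$U=\{0<x<41,\ \ 0<x+y<41,\ \ |y|<21\}.$$
The point $(1,-1)$ goes to a 6-vertex. If $j\geq1$, this is because it is interior. If $j=0$, it is because it is a boundary point other than a corner.

Put
$$Z=Z_0\cup\{(2,k):2\le k\le18\}\cup\{(3,k):1\le k\le17\}.$$
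All points of $Z$ except $0$ and $(1,-1)$ lie in $U$. So all points of $Z\setminus\{0\}$ go to 6-vertices.

**The chart is injective on $Z$.** Suppose distinct points $\xi=(x,y)$ and $\xi'=(x',y')$ of $Z$ have the same image. Neither is $0$. So each has first coordinate in $[1,3]$, second coordinate in $[-1,18]$, and coordinate sum in $[0,20]$. By §2.3, at least one of them lies outside $Z_0$. That one has first coordinate at least 2, second coordinate at least 1, and sum at least 4.

Take $g$ from Lemma 2. Exchanging the two points if necessary, we have $\zeta\in\{1,-1,\omega^2,\omega\}$.

* If $\zeta=1$, then $g$ is a translation of lattice length at most 20. It identifies two lattice points of the central hexagon of radius 10, contrary to Case B.
* If $\zeta=-1$, then $g$ fixes the midpoint of $\xi\xi'$, which is interior.
* If $\zeta=\omega^2$, then $g(0)=(x'+x+y,\ y'-x)$. Its coordinates lie in $[1,23]$ and $[-4,17]$, and their sum $x'+y'+y$ lies in $[1,38]$. So $g(0)\in U$.
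* If $\zeta=\omega$, put $r=x'+y\in[1,21]$ and $s=x'+y'-x\in[-3,19]$. Then $g(0)=(r,s-r)$, and the fixed point of $g$ is $\omega g(0)=(r-s,s)$. If $s\ge1$, then $g(0)\in U$. If $s\le0$, the fixed point lies in $U$.

The last three cases contradict Lemma 2. So $f$ is injective on $Z$.

**Conclusion.** Apply $\mathsf E^{-1}$ at $Z_0$. By (1) and injectivity on $Z$, the resulting state allows 17 consecutive moves $+$.

Its black vertices are $b_1$ and the eleven 5-vertices of $T$ other than $a_0$. Every edge between them is an edge of $T$. Suppose six black vertices formed a connected set. Adding $a_0$ if the set contains $b_1$, we would get a set forbidden by $(*)$. So Lemma 4 applies, and the state is not dead. ∎

## 6. Proof of Theorem 2

### 6.1. Short reductions

Let $u$ be a 6-vertex of a fullerene, with neighbours $v_1,\dots,v_6$ in cyclic order. Call an edge $v_iv_{i+1}$ *good* if its ends have degrees 5 and 6, in either order, and its apex other than $u$ has degree 6.

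A *zigzag* is a sequence $x_0,x_1,\dots$ in which any three consecutive vertices form a triangle and $x_i\ne x_{i+3}$ for all $i$.

**Lemma 6.** *A fullerene is $\mathsf D$-reducible in each of the following cases.*

* (a) *The edge $v_1v_2$ is good, $\deg v_3=5$ and $\deg v_4=6$.*
* (b) *The edges $v_1v_2$ and $v_4v_5$ are both good.*
* (c) *For $k=2$ or $3$, there is a zigzag $x_0,\dots,x_{2k+3}$ whose only terms of degree 5 are $x_2$ and $x_{2k+2}$, with $x_0\ne x_9$ if $k=3$.*

*Proof.* In (a) and (b), the outer apexes of the good edges are not adjacent to $u$, by Lemma 1. In (b) they are distinct, since otherwise there would be a chordless 4-cycle.

(a) Contract $v_1v_2$ and mark $u$. Contracting $uv_3$ is a final move.

(b) By reflection, assume $\deg v_4=6$. Contract $v_1v_2$, mark $u$, and contract $uv_3$. If this move is not final, then contracting $v_4v_5$ is.

(c) Steps of two along the zigzag, followed by at most one step of one, form a taut walk. By Lemma 1, $x_i\ne x_j$ for $0<|i-j|\le8$. So all the terms are distinct. Contract $x_1x_2$ and mark $x_3$. Then contracting $x_3x_4,\dots,x_{2k+1}x_{2k+2}$ is a sequence of moves, and the last one is final. ∎

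For isolated pentagons, (a) and (b) are the operations $B_1$ and $B_3$ of [1].

A *ring* is a cycle of 5-vertices that is the link of a vertex. A *cap* is a cluster of exactly six vertices that contains a ring.

**Lemma 7.** *If a fullerene is not $\mathsf D$-reducible, then every cluster $K$ with $2\le|K|\le6$ is a cap.*

*Proof.* Lemma 6(a) gives the following rule.

$(\star)$ If a 5-vertex $p$ has consecutive neighbours $w,x,u,q$ of degrees $6,6,6,5$, then the apex of $uq$ other than $p$ has degree 5.

Call a vertex of $K$ a *leaf* if it has exactly one neighbour in $K$. Call it an *ear* if it has exactly two and they are adjacent. By $(\star)$, the neighbour of a leaf has three neighbours in $K$. Below, lists of neighbours are in cyclic order, and all non-adjacencies follow from Lemma 1.

**Case 1: $K$ has an ear $p$.** Write the neighbours as
$$p:\ q,u,x,w,r;\qquad q:\ r,p,u,q',s;\qquad r:\ q,p,w,r',s,$$
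where $q,r\in K$. By $(\star)$, $q',r'\in K$. The walk $q'qrr'$ is taut, so $q'$ and $r'$ are distinct and non-adjacent.

Suppose $q'$ had a neighbour $e\in K\setminus\{q,s\}$. Then $K=\{p,q,r,q',r',e\}$. The vertex $q'$ has only two neighbours in $K$, so $e$ is not a leaf. Hence $e$ is adjacent to $r'$. By (F2), the induced cycle $qq'er'r$ is the link of a 5-vertex, which can only be $p$. But $p$ is not adjacent to $q'$.

So the neighbours of $q'$ are $s,q,u,x',w'$, with $x',w'$ of degree 6. The edges $xp$ and $q'x'$ are opposite good edges in the link of $u$. This contradicts Lemma 6(b).

**Case 2: $K$ has no ear but has a leaf $p$.** Let $q$ be the neighbour of $p$ in $K$. Write
$$q:\ p,u,r,s,\bar u;\qquad r:\ s,q,u,r',m;\qquad s:\ r,q,\bar u,s',m.$$
Here $u,\bar u\notin K$, and $r,s\in K$ by $(\star)$. Consider the zigzag with $x_2=p$ in which $x_0=\bar u,\ x_1,\ x_3,\ x_4=u$ are the four neighbours of $p$ of degree 6. Its term $x_6$ is opposite to $p$ around $u$, so $x_6=r'$.

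Suppose $m\notin K$. Since $r$ and $s$ are not ears, $r',s'\in K$. So $K=\{p,q,r,s,r',s'\}$ and $r'$ is a leaf. Then Lemma 6(c) applies with $k=2$, a contradiction.

Suppose $m\in K$, with neighbours $s,r,r',m',s'$. Since $m$ is not an ear, $K$ has a sixth vertex among $r',m',s'$. It is not $r'$ or $s'$, which would be an ear. So it is $m'$, which is a leaf, and $x_8=m'$.

If $\deg x_5=5$, then Lemma 6(a) applies to the neighbours $x_2,x_3,x_5,x_6$ of $u$. Otherwise Lemma 6(c) applies with $k=3$. Indeed, $x_9$ is adjacent to $m'$, while $x_0=\bar u$ is opposite to $m'$ around $s'$, so $x_0\ne x_9$. Both alternatives are contradictions.

**Case 3: $K$ has no leaf and no ear.** A chordal graph has a vertex whose neighbours form a clique, and here that vertex would be a leaf or an ear. So $K$ contains an induced cycle of length 5 or 6. If the length is 5, then $K$ is a cap by (F2).

Otherwise $K$ is an induced 6-cycle. Each of its vertices has one neighbour on one side and two on the other. Choose a side on which $j\le3$ vertices have two neighbours. If $j=0$, then $K$ is a cap.

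If $j>0$, the neighbours on this side form a closed walk of length $j$ through 6-vertices. Its angles facing $K$ are at least 3 and sum to $6+2j$. There are no loops, so $j\neq1$. If $j=2$, both angles are at least 6. If $j=3$, the walk bounds a triangle, so all three angles are at least 5. In either case their sum exceeds $6+2j$. ∎

### 6.2. The irreducible fullerenes

Suppose $T$ is not $\mathsf D$-reducible and has no cluster of size at least 7. We show that $T$ is a barrel tube. By Lemma 7, every cluster is a single vertex or a cap.

**There is a cap.** Suppose all 5-vertices are isolated. If two of them have a common neighbour, Lemma 6(a) or (b) applies. Otherwise, contract any edge at a 5-vertex and mark an apex. No two black vertices are adjacent, so $z_+$ and $z_-$ are never both black. A move is therefore always possible, and eventually one is final. In both cases $T$ would be $\mathsf D$-reducible.

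**Following the tube.** Take a cap, with a ring of length $n\in\{5,6\}$. Each ring vertex has two outer neighbours, both of degree 6. Developing outwards gives a chart on $\{0\le x\le k+1\}$ with period $(0,n)$, where $k\geq1$. Column $0$ is the ring, columns $1,\dots,k$ consist of 6-vertices, and column $k+1$ contains a 5-vertex.

Suppose some 5-vertex of column $k+1$ belongs to a cap. It has two consecutive neighbours of degree 6 in column $k$. So it is a ring vertex, and its two neighbours along column $k+1$ are its ring neighbours. Repeating the argument, column $k+1$ runs around this ring. The length of the ring divides $n$, so it equals $n$. Adding the two ring centres gives a covering map $N_{n,k}\to T$. This is an isomorphism, because the sphere is simply connected.

Suppose instead that column $k+1$ has $j\ge1$ five-vertices per period, all isolated. The neighbours of this column on the far side form a closed walk of length $n-j\geq3$. The angle of this walk facing the column is 4 at the far neighbour of each 5-vertex, and that neighbour has degree 6. The angle is 3 elsewhere. So the walk is taut.

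Lemma 1 now forces $n=6$ and $j=1$, and shows that the walk is an induced 5-cycle. Since $T$ has an isolated 5-vertex, it is not an $N_{5,k'}$. By (F2), the cycle is the link of a 5-vertex, which lies on its far side. The four vertices with angle 3 then have degree 5. Together with the centre they form a cluster of size exactly $12-6-1=5$. This contradicts Lemma 7.

This proves the first assertion of Theorem 2. Part (1) follows by Lemma 3(2) and induction.

For part (2), note that $N_{n,k}$ has $2n(k+2)$ atoms. So a barrel tube with more than 144 atoms has $k\ge3$, and it is $\mathsf E$-reducible by Lemma 5 with $l=0$. ∎

Every barrel tube is needed as a seed in part (1). None of its pentagons has three consecutive hexagonal neighbours, so it is not the result of $\mathsf D$.

## 7. Proof of Theorem 3

### 7.1. An area estimate

The next lemma is a signed version of Thurston's merging of cone points [7].

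**Lemma 8.** *Let $\Delta_0$ and $\Delta$ be flat discs with interior cone points and with isometric neighbourhoods of their boundaries. Suppose $\Delta_0$ has one cone point, of curvature $\pi/3$, and $\Delta$ has three, of curvatures $\pi/3,\pi/3,-\pi/3$. Suppose the first two are joined by a simple interior arc of length $\ell$ that avoids the third. Then*
$$\operatorname{area}\Delta_0-\operatorname{area}\Delta\le\frac{\ell^2}{2\sqrt3}.$$

*Proof.* Slit each disc from the same boundary point to its cone points, and develop it into $\mathbb C$. Its area is the signed area enclosed by the developed boundary. The original boundary gives the same curve for both discs.

A slit to a point of curvature $\kappa$ develops into a path from some point $x$ to the tip $c$, followed by a rotated copy from $c$ to a point $x+e$. Here
$$c=x+\tfrac12(1+ik)e,\qquad k=\cot(\kappa/2).$$
The two sides of the slit are congruent and are traversed in opposite directions, so straightening them does not change the signed area. Compared with the chord $e$, the slit therefore contributes $-k|e|^2/4$.

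Formally replace two consecutive slits by a single slit with the same outer endpoints and the sum of their curvatures. Its parameter is $k_{12}=(k_1k_2-1)/(k_1+k_2)$. The signed area increases by
$$\tfrac14\bigl(k_1|e_1|^2+k_2|e_2|^2-k_{12}|e_1+e_2|^2\bigr)-\tfrac12\operatorname{Im}(\bar e_1e_2)=\frac{|c_2-c_1|^2}{k_1+k_2}.$$
The equality follows by expanding $2(c_2-c_1)=(1-ik_1)e_1+(1+ik_2)e_2$.

Choose the slits to the two positive cone points to run side by side up to the given arc, and then along it. Then $|c_2-c_1|\le\ell$, so merging these two slits adds at most $\ell^2/(2\sqrt3)$. Merging the result with the third slit adds a non-positive amount, since there $k_1+k_2=1/\sqrt3-\sqrt3<0$. What remains is the slit of $\Delta_0$. ∎

### 7.2. Three operations are necessary

We return to polytopes and patches. The *curvature* $\sum(6-k)$ of a patch, summed over its faces, where $k$ is the number of sides, is determined by the boundary.

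Discard operations that are never used. An operation has *type* $(i,j)$ if the exceptional faces of its smaller and larger patches have $i$ and $j$ sides, with $0$ meaning that there is none. We may assume that the set of operations is finite. Let $c$ bound the number of faces in their patches.

Let $G_d$ be the fullerene dual to the icosahedron with each triangle subdivided into $d^2$ triangles. Its pentagons are at distance at least $d$ from each other, and every face is within distance $2d/3$ of a pentagon. Choose $d$ so large that $G_d$ is not a seed and $d/3>(c^2+5)c$. Read a construction of $G_d$ backwards, as $P_0=G_d,P_1,P_2,\dots$.

**The last operation has type $(7,0)$, and its larger patch contains at most one pentagon.** The second assertion holds because $d>c$. So the smaller patch has curvature at most 1. If it had no heptagon, it would consist of hexagons and at most one pentagon, contrary to (F4).

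**Some operation has type $(7,7)$.** Put $r_j=\lceil2d/3\rceil+jc$. The last operation takes place within the ball of radius $r_1$ about some pentagon $p$ of $G_d$. Consider the following statement, which holds for $j=1$.

$(I_j)$ The polytope $P_j$ arises from $G_d$ by replacing the ball of radius $r_j$ about $p$ with a patch that contains the heptagon and has at least $j$ fewer faces.

Suppose $(I_j)$ holds with $j\le c^2+1$. The replacing patch has curvature 1, so it contains exactly two pentagons. Consider the step $P_{j+1}\to P_j$.

If its larger patch does not contain the heptagon, then by admissibility the step has type $(0,0)$. By (F4), that patch contains at least two pentagons. These must be the two just mentioned, since the other pentagons are too far from them and from each other. So $(I_{j+1})$ holds.

Moreover, in that case the two pentagons are joined in the dual of $P_j$ by a path of length less than $c$ that avoids the 7-vertex. Apply Lemma 8 to the union of the five icosahedral triangles at $p$ and to its counterpart in the dual of $P_j$. Each lost face accounts for two unit triangles, so
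$$j\,\frac{\sqrt3}{2}\le\frac{c^2}{2\sqrt3},\qquad\text{that is,}\qquad j\le c^2/3.$$

Hence, for some $j\le c^2/3+1$, the statement $(I_j)$ holds and the larger patch of the step $P_{j+1}\to P_j$ contains the heptagon. This step exists because $P_j$ is not a fullerene. Suppose its smaller patch had no heptagon. Then $P_{j+1}$ would arise from $G_d$ by replacing the ball of radius $r_{j+1}$ with a heptagon-free patch of curvature 1 and fewer faces. This contradicts (F4). So the step has type $(7,7)$.

Finally, the seeds have no heptagon, so some operation has type $(i,7)$ with $i\ne7$. We have found three different operations that involve a heptagon. This proves part (1).

### 7.3. Six operations are necessary from $C_{20}$

Suppose at most five operations suffice. Then at most two of them are heptagon-free.

An admissible polytope with a heptagon has at least 15 faces. Indeed, in the dual, the 7-vertex, its seven neighbours and the seven outer apexes of its link are distinct by (F1). The fullerenes $C_{24}$ and $C_{26}$ have 14 and 15 faces, so they are constructed by heptagon-free operations alone.

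Suppose a quadrangle occurs in one of these two constructions. Then the two heptagon-free operations have types $(0,4)$ and $(4,0)$, and they must alternate. Together they add a fixed number $\delta\ge2$ of faces. Since $C_{20}$ has 12 faces, $\delta$ divides both 2 and 3, which is impossible.

So both constructions pass through fullerenes only. No fullerene has 13 faces. Hence one operation $X$ takes $C_{20}$ to $C_{24}$ and adds two faces. Another operation $Y$ produces $C_{26}$ and adds one or three faces. The remaining three operations have the types found in §7.2. Thus every step that produces a fullerene is $X$, $Y$, or the unique operation $W$ of type $(7,0)$. The larger patch $B$ of $W$ contains at most one pentagon.

We now examine the last step in two more constructions.

*The icosahedral $C_{60}$.* By Euler's formula, the larger patch of any growth operation has at least two interior atoms. Every atom of $C_{60}$ lies on one pentagon and two hexagons. In $C_{24}$ and $C_{26}$, no two hexagons are adjacent. So the last step is neither $X$ nor $Y$, and it must be $W$. Therefore the unique pentagon of $B$ has two atoms that each lie on two hexagons of $B$.

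*A long tube $N_{5,k}$.* The larger patch of the last step misses one of the two caps. If the preceding polytope is a fullerene, it is therefore some $N_{5,k'}$ by (F3), and the step adds a multiple of five faces. So again the last step is $W$, and $B$ lies in $N_{5,k}$.

But each pentagon of $N_{5,k}$ has at most one atom that lies on two hexagons. This contradiction proves part (2). ∎
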